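# Subperiods, planarity and local rules in arbitrary codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bédaride and Fernique determined when subperiods enforce the planarity of rhombus tilings that lift to $\mathbb R^4$. They conjectured that, in any codimension, a slope determined by its subperiods has weak local rules. We prove this in every dimension and codimension, with thickness arbitrarily close to one. For tilings of the plane, in any codimension, we characterize the slopes whose planarity can be enforced by local rules. We also characterize, in every dimension, the quadratic slopes with weak local rules. As applications, every real number field occurs for a slope with local rules, and the degree can be exponential in the codimension.

## 1. Introduction

### 1.1 Setting

Let $2\le d<n$, and let $E\subset\mathbb R^n$ be a linear $d$-plane with Grassmann coordinates $G_J$. As in [1, 3], $E$ is always **nondegenerate**: no $G_J$ vanishes. We also assume that $E$ is not rational, since periodic tilings trivially have local rules. Let $H$ be the smallest rational subspace containing $E$.

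The tiles are the parallelotopes spanned by $d$ of $n$ vectors $v_i\in\mathbb R^d$, where $\det(v_j)_{j\in J}$ has the sign of $G_J$. By Cauchy–Binet, $P:e_i\mapsto v_i$ is invertible on $E$. We therefore regard $P$ as a projection onto $E$, with kernel $F$.

We identify a face-to-face tiling with its lift. Thus a **tiling** is a union $S$ of unit $d$-faces of $\mathbb Z^n$ that $P$ maps homeomorphically onto $E$. It is **planar**, with slope $T$ and thickness at most $t$, if it lies in a translate of $T+[0,t]^n$, where $T$ is a $d$-plane.

Call $\gamma\in\mathbb R^n$ *regular* if no point of $\gamma+E$ has $d+1$ integer coordinates. The $d$-faces contained in $\gamma+E+[0,1]^n$ then form the *canonical tiling* $S_\gamma$ [6, 8].

Fix a regular $\gamma_0$. Let $X_r$ be the set of tilings that agree, above every ball of radius $r$ in $E$, with some integer translate of $S_{\gamma_0}$. These are the tilings allowed by the $r$-atlas of $S_{\gamma_0}$. Following [1, 12], $E$ has **weak local rules** of thickness $t$ if, for some $r$, every tiling in $X_r$ is planar with slope $E$ and thickness at most $t$.

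A **type** is a set $I=\{i_0<\dots<i_d\}$ of indices. Let $\pi_I$ be the coordinate projection onto $\mathbb R^I\subset\mathbb R^n$, and put
$$\ell_I(x)=\sum_{k=0}^d(-1)^kG_{I\setminus\{i_k\}}\,x_{i_k},\qquad \Lambda_I=\{q\in E:\pi_Iq\in\mathbb Z^I\}.$$
Then $\ker\ell_I=\pi_I^{-1}(\pi_IE)$. The nonzero elements of the discrete group $\Lambda_I$ are the **subperiods** of type $I$.

For another $d$-plane $T$, define $\ell_I^T$ in the same way. The **subperiod equations** are $\ell_I^T(q)=0$ for all $I$ and all $q\in\Lambda_I$. They are integer linear equations in the Grassmann coordinates of $T$. Let $V$ be the set of their real solutions $T$ with $T\subset H$.

### 1.2 Previous results

Levitov [12] obtained weak local rules for most quadratic slopes with $d=2$, and for the icosahedral slope. The $N$-fold tilings have weak local rules if $4\nmid N$ (Socolar [14]), and have none if $4\mid N$ and $N\ge8$ (Burkov [5], Bédaride–Fernique [2]). Le [11] showed that slopes with weak local rules are algebraic.

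A complete theory was known only for $(n,d)=(4,2)$. In that case Bédaride and Fernique characterized when subperiods enforce planarity [1, Theorem 1]. They deduced that weak local rules exist if the subperiod equations have finitely many solutions, and conjectured this for all $n$ [1, Conjecture 1]. In [3] they proved the converse for $n=4$ and showed that such slopes are quadratic. They also suggested $\lfloor n/d\rfloor$ as a possible general bound on the algebraic degree.

For general $(n,d)$, the paper [4] characterizes the generic slopes that patterns determine *among canonical tilings*. It states that characterizing planarity by patterns is open. Kalugin and Katz [10], working with more general tilings, give a homological condition under which the distance to the slope grows at most logarithmically. Coloured local rules, which we do not consider, are characterized in [7].

### 1.3 New results

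**Definition.** A **flex** of $E$ is a pair consisting of a nonzero linear form $\zeta$ on $E$ and a vector $w\in H\setminus E$, such that
$$\zeta(q)\,\ell_I(w)=0\qquad\text{for all types } I \text{ and all } q\in\Lambda_I .$$

Given bases of the $\Lambda_I$, the absence of a flex is a finite rank condition, namely (N) in Section 3. For $(n,d)=(4,2)$ and $E$ without rational lines, it reduces to the condition of [1] that three types have a subperiod.

**Theorem 1.** Let $n>d\ge2$ be arbitrary.

1. If $E$ has no flex, then for all large $r$ every tiling in $X_r$ is planar, with slope in $V$. As $r\to\infty$, the slopes tend to $E$ and the thicknesses tend to $1$, uniformly on $X_r$.
2. If $E$ is isolated in $V$, then $E$ has weak local rules of thickness $1+\eta$ for every $\eta>0$.

Part 2 proves Conjecture 1 of [1], with a weaker hypothesis and a stronger conclusion. One cannot take $\eta=0$ in general: the 7-fold slope is isolated [1], but has no rules of thickness one [12].

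**Theorem 2.** Let $d=2$ and let $n$ be arbitrary. Then some $X_r$ consists only of planar tilings if and only if $E$ has no flex. The same holds for any $d$ if no $\Lambda_I$ has rank strictly between $0$ and $d-1$.

**Theorem 3.** Let $E$ be defined over a real quadratic field, with $n,d$ arbitrary. Then $E$ has weak local rules if and only if it is isolated in $V$. If it is not isolated, every $X_r$ contains a tiling with $d$ independent periods.

If moreover $d=2$ and $E$ contains no rational line, then $E$ has weak local rules if and only if four of the lines spanned by rank-one groups $\Lambda_I$ have an irrational cross-ratio.

In [1] the conjecture is also phrased as saying that the subperiods alone, without the rest of the atlas, enforce planarity. We prove this when the relevant solutions are nondegenerate. Let $V^+$ be the set of all solutions $T\subset\mathbb R^n$ of the subperiod equations that can be oriented so that $G_J(T)G_J(E)\ge0$ for all $J$.

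**Theorem 4.** Let $d=2$, and suppose that $V^+$ is finite and consists of nondegenerate planes. Then the tilings $S$ such that each $\pi_IS$ is invariant under $\pi_I\Lambda_I$ are planar, with uniformly bounded thickness.

**Corollary 5.** The following hold with $d=2$.

1. Local rules enforce planarity for the $N$-fold slope, for $N=5$ and every $N\ge7$.
2. For every $m\ge2$, some plane in $\mathbb R^{2m+3}$ with weak local rules has a field of definition of degree $2^m-1$. Hence the bound $\lfloor n/d\rfloor$ fails.
3. Every real number field of degree $D\ge2$ is the field of definition of a plane in $\mathbb R^{2D+2}$ with weak local rules.
4. Some plane in $\mathbb R^8$ has weak local rules although it lies on a curve of solutions of its subperiod equations. Hence the converse proved in [3] does not extend verbatim.

Two questions are not settled here. One is the necessity in Theorem 2 when $d\ge3$ and intermediate ranks occur. The other is whether a non-quadratic slope that is not isolated in $V$ can have weak local rules.

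The main new tool is Proposition 8. The proof in [1] uses a second solution plane, complementary to $E$, to reduce to Cauchy's functional equation. In general no such plane exists and the equations are nonlinear. We treat them by finite differences and an iteration over scales, in the style of Marchaud's inequality and Campanato's method. Flexes play the role of rank-one connections in the theory of differential inclusions [13].

## 2. Canonical tilings

The letter $C$ denotes constants that depend only on the fixed data, and never on $r$ or on a tiling. Since $\pi_I$ is injective on $E$,
$$|v|\le C\big(|\pi_Iv|+\operatorname{dist}(v,E)\big)\qquad(v\in\mathbb R^n).\tag{1}$$

Write $\ell_I([0,1]^n)=[\alpha_I,\beta_I]$. The $\ell_I$ are the facet normals of the image of the cube in $\mathbb R^n/E$. A point $\gamma$ is regular exactly when $\ell_I(\gamma)\notin\ell_I(\mathbb Z^n)$ for all $I$. Hence, for regular $\gamma$ and $m\in\mathbb Z^n$,
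$$m\in S_\gamma\iff \alpha_I<\ell_I(m-\gamma)<\beta_I\ \text{ for all } I.\tag{2}$$
Equivalently, for every $I$, the number $\ell_I(m'-\gamma)$ takes both signs as $m'$ runs over $m-\{0,1\}^n$. A face belongs to $S_\gamma$ if and only if all its vertices do.

By Kronecker's theorem, $E+(\mathbb Z^n\cap H)$ is dense in $H$. So (2) shows that $S_\gamma\in X_r$ for all $r$ and all regular $\gamma\in\gamma_0+H$.

We also have
$$\pi_I(S_\gamma\cap\mathbb Z^n)=\{k\in\mathbb Z^I:\alpha_I<\ell_I(k-\gamma)<\beta_I\}.\tag{3}$$
Indeed, any $k$ on the right lies in $\pi_Iy+[0,1]^I$ for some $y\in\gamma+E$. The coordinates $\lceil y_j\rceil$, $j\notin I$, complete it to a vertex.

Call $I$ *rational* if $\ell_I$ is proportional to an integer form. In that case $\ell_I$ vanishes on $H$.

**Lemma 6.** A set of $d+2$ indices that contains an irrational type contains at most one rational type. The forms $\ell_I$ of irrational type have common kernel $E$.

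*Proof.* Let $|J|=d+2$. The forms supported on $J$ and vanishing on $E$ form a two-dimensional space. The $\ell_I$ with $I\subset J$ are pairwise independent in it, since their supports differ. If two of them are of rational type, the space is rational. All of them are then of rational type, since each is singled out by the vanishing of one coefficient.

Now let $I$ be rational, and let $J_0\subset I$ have $d$ elements. The forms $\ell_{J_0\cup\{k\}}$, $k\notin J_0$, cut out $E$. So one of these types is irrational, and for it $k\notin I$. All types other than $I$ in $I\cup\{k\}$ are then irrational, and $\ell_I$ lies in the span of their forms. ∎

**Lemma 7.** For large $r$ there is $\delta=\delta(r)>0$, tending to $0$ as $r\to\infty$, with the following properties. Let $\gamma,\gamma'\in F$ be regular, and let $B\subset E$ be a ball of radius $r/2$.

(a) For each irrational $I$, the tiling $S_\gamma$ has vertices $m^\pm$ above $B$ with $\ell_I(m^+-\gamma)>\beta_I-\delta$ and $\ell_I(m^--\gamma)<\alpha_I+\delta$.

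(b) If $S_\gamma$ and $S_{\gamma'}$ agree above $B$, then $|\gamma-\gamma'|\le\delta$.

*Proof.* The group $\ell_I(\mathbb Z^I)$ is dense in $\mathbb R$. Given a small $\delta$, choose a finite $Z\subset\mathbb Z^I$ such that $\ell_I(Z)$ meets every open interval of length $\delta$ in $[\alpha_I-\beta_I,\beta_I-\alpha_I]$. Take a vertex $m_0$ of a tile above the centre of $B$. By (3), there are vertices $m^\pm$ satisfying the inequalities in (a), with $\pi_I(m^\pm-m_0)\in Z$. By (1), they lie above $B$ once $r$ is large in terms of $\delta$.

In (b), the points $m^\pm$ also belong to $S_{\gamma'}$. So (2) gives $|\ell_I(\gamma-\gamma')|<\delta$ for every irrational $I$. Lemma 6 gives $|\gamma-\gamma'|\le C\delta$, and we replace $\delta$ by $C\delta$. ∎

## 3. A rigidity estimate

In this section $E$ is any nondegenerate $d$-plane, $F$ is a complement, and $F_0\subset F$ is a nonzero subspace. Let $\mathcal A$ be a finite set of pairs $a=(I_a,q_a)$ with $q_a\in E$. Write $\ell_a,\pi_a$ for $\ell_{I_a},\pi_{I_a}$. Assume:

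**(N)** For every $\mathcal B\subset\mathcal A$, either the $\ell_a$ with $a\in\mathcal B$ span $F_0^*$, or the $q_a$ with $a\notin\mathcal B$ span $E$.

**Proposition 8.** For every $C_0$ there are $\epsilon_0,C_1>0$ with the following property. Let $0<\delta\le\epsilon_0r$. Let $z:E\to F$ take its values in a coset of $F_0$, and put $u(x)=x+z(x)$. Suppose:

**(L)** $|z(x)-z(y)|\le\delta$ whenever $|x-y|\le r$.

**(S)** For all $a\in\mathcal A$, $x\in E$, $t\in\mathbb R$ and $\sigma=\pm1$, there is $y\in E$ with
$$|\pi_a(u(y)-u(x)-tq_a)|\le C_0r,\qquad \sigma\,\ell_a(z(y)-z(x))\le\delta .$$

Then there is a linear map $A:E\to F_0$ with $\|A\|\le\delta/r$ and
$$|z(x)-z(0)-Ax|\le C_1\delta\qquad\text{for all }x\in E.$$

*Proof.* Put $\epsilon=\delta/r$. By (L),
$$|z(x)-z(y)|\le\delta+\epsilon|x-y|.\tag{4}$$
Write $\Delta_hf(x)=f(x+h)-f(x)$, and define
$$\omega(R)=\sup\{|\Delta_h\Delta_kz(x)|:x\in E,\ |h|,|k|\le R\}.$$
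Then $\omega(R)\le2(\delta+\epsilon R)$. We will show that $\omega(R)\le C_1\delta$ for all $R$.

*Step 1: subtracting an affine map.* Fix $\rho\ge r$ and an orthonormal basis $(b_i)$ of $E$. Define the linear map $B$ by $B(\rho b_i)=z(\rho b_i)-z(0)$, and put $\psi=z-z(0)-B$. Then $\|B\|\le C\epsilon$, and $\psi$ takes values in $F_0$. We claim that, for each $\lambda\ge1$,
$$|\psi(x)|\le C_\lambda\,\omega(\rho)\qquad(|x|\le\lambda\rho).\tag{5}$$

Let $M<\infty$ be the supremum of $|\psi|$ on the segment $[0,\rho b_i]$. The function $\psi$ vanishes at both endpoints. Every point of the segment is the midpoint of an endpoint and another point of the segment. Hence $2M\le M+\omega(\rho)$, that is, $M\le\omega(\rho)$.

Since $|\psi(h)+\psi(-h)|\le\omega(\rho)$ for $|h|\le\rho$, we get $|\psi(tb_i)|\le2\omega(\rho)$ for $|t|\le\rho$. Finally,
$$|\psi(y+h)-\psi(y)-\psi(h)|\le\lceil|y|/\rho\rceil\,\omega(\rho)\qquad(|h|\le\rho).$$
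Reaching $x$ by boundedly many steps parallel to the axes proves (5).

*Step 2: linearizing (S).* Choose a linear map $Q_a:\mathbb R^n\to E$ that factors through $\pi_a$ and is the identity on $E$. For small $\epsilon$, put
$$q_a'=(1+Q_aB)^{-1}q_a=q_a+O(\epsilon).$$
Let $x'=x+tq_a'$, and let $y$ be given by (S). Then
$$Q_a(u(y)-u(x)-tq_a)=(1+Q_aB)(y-x')+Q_a(\psi(y)-\psi(x)).$$
The left side is $O(r)$. Moreover $|\psi(y)-\psi(x')|\le\delta+C\epsilon|y-x'|$. For small $\epsilon$ it follows that
$$|y-x'|\le C\big(r+|\psi(x')-\psi(x)|\big).$$
Using (4), and (S) with both signs, we obtain
$$|\ell_a(z(x')-z(x))|\le C\big(\delta+\epsilon|\psi(x')-\psi(x)|\big).$$
Put $\eta=\delta+\epsilon\,\omega(\rho)$. The functions $z$ and $\psi$ have the same second differences. So (5) gives
$$|\ell_a(\Delta_h\Delta_{tq_a'}\psi(x))|\le C_\lambda\eta\qquad(|x|,|h|,|t|\le\lambda\rho).\tag{6}$$

*Step 3: differences of high order.* Let $N=|\mathcal A|+1$. Condition (N) with $\mathcal B=\emptyset$ shows that $N\ge3$. We claim that
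$$|\Delta_h^N\psi(x)|\le C\eta\qquad(|h|\le\rho,\ |x|\le N\rho).\tag{7}$$
For $\mathcal B\subset\mathcal A$, a *$\mathcal B$-term* is an expression
$$\Delta_h^{N-|\mathcal B|}\prod_{a\in\mathcal B}\Delta_{t_aq_a'}\,\psi(y),\qquad |y|,|t_a|=O(\rho).$$
It always contains a factor $\Delta_h$. We show by downward induction on $|\mathcal B|$ that every $\mathcal B$-term is $O(\eta)$.

Suppose first that the $\ell_a$, $a\in\mathcal B$, span $F_0^*$. This includes the case $\mathcal B=\mathcal A$. Differences commute, so by (6) each of these forms is $O(\eta)$ on the term. Hence the term itself is $O(\eta)$.

Otherwise, by (N), the $q_a$ with $a\notin\mathcal B$ span $E$. For small $\epsilon$ we can therefore write $h=\sum_{a\notin\mathcal B}t_aq_a'$ with $t_a=O(\rho)$. Expand one factor $\Delta_h$ using
$$\Delta_{k+k'}f(y)=\Delta_kf(y+k')+\Delta_{k'}f(y).$$
The term becomes a sum of at most $|\mathcal A|$ terms belonging to larger sets. This completes the induction, and $\mathcal B=\emptyset$ gives (7).

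*Step 4: iteration.* Let $K\ge2$ be an integer and $R\ge r$. Take $\rho=KR$ and $|h|\le R$. Let $p$ be the vector-valued polynomial of degree less than $N$ with $p(j)=\psi(jh)$ for $0\le j<N$.

By (7), $|p(j)-\psi(jh)|\le C_K\eta$ for integers $0\le j\le NK$. By (5), therefore, $|p|\le C\omega(\rho)+C_K\eta$ at the nodes $0,K,\dots,(N-1)K$. Lagrange interpolation at these nodes bounds $p''$ on $[0,2]$ and gives
$$|\Delta_h^2z(0)|=|p(2)-2p(1)+p(0)|\le CK^{-2}\omega(KR)+C_K\eta,$$
where $C$ is independent of $K$.

The hypotheses are invariant under translation of the variable, so this bound holds at every base point. Also, $\Delta_h\Delta_kz(x)$ is the difference of two pure second differences centred at $x+(h+k)/2$, with steps $(h\pm k)/2$. Thus
$$\omega(R)\le(CK^{-2}+C_K\epsilon)\,\omega(KR)+C_K\delta\qquad(R\ge r).$$
Choose first $K$, and then $\epsilon_0$, so that the bracket is at most $1/(2K)$. Iterating,
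$$\omega(R)\le(2K)^{-j}\cdot2(\delta+\epsilon K^jR)+2C_K\delta.$$
Letting $j\to\infty$ gives $\omega(R)\le C_1\delta$ for all $R$, with $C_1=2C_K$.

We finish with Hyers' argument [9]. The function $f=z-z(0)$ satisfies $|f(x+y)-f(x)-f(y)|\le C_1\delta$. So $Ax=\lim_j2^{-j}f(2^jx)$ exists, is additive, and satisfies $|f-A|\le C_1\delta$. By (4), $|Ax|\le\epsilon|x|$, so $A$ is linear. ∎

## 4. Proof of Theorem 1

Assume that $E$ has no flex. Take $F_0=F\cap H$. Let $\mathcal A$ consist of the pairs $(I,q)$ with $I$ irrational and $q$ in a fixed basis of $\Lambda_I$.

Condition (N) holds. Otherwise, for some $\mathcal B$, a nonzero $w\in F_0$ would be killed by all $\ell_a$ with $a\in\mathcal B$, and a nonzero $\zeta$ would kill all $q_a$ with $a\notin\mathcal B$. Since forms of rational type vanish on $H$, the pair $(\zeta,w)$ would be a flex.

Let $S\in X_r$ with $r$ large, and let $\delta=\delta(r)$. For each $x\in E$, choose $z(x)\in F\cap(\gamma_0+E+\mathbb Z^n)$ such that $S$ agrees with $S_{z(x)}$ above $B(x,r)$. Lemma 7(b) gives (L). The image of $\mathbb Z^n$ in $\mathbb R^n/H$ is discrete. So for small $\delta$, (L) forces $z$ to take its values in one coset of $F_0$.

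Next, as in [1, Proposition 3], the set $\pi_I(S\cap\mathbb Z^n)$ is invariant under $\pi_I\Lambda_I$ for every type $I$. To see this, let $m$ be a vertex of $S$ and $q$ a basis vector of $\Lambda_I$. By (3), $S_{z(Pm)}$ has vertices projecting to $\pi_I(m\pm q)$. By (1), they are at bounded distance from $m$. So they belong to $S$ when $r$ is large.

We now check (S). Given $(I,q)\in\mathcal A$, $x$ and $t$, let $m^+$ be the vertex of $S_{z(x)}$ above $B(x,r/2)$ given by Lemma 7(a). It is a vertex of $S$. Hence $S$ has a vertex $m$ with $\pi_Im=\pi_I(m^++\lfloor t\rfloor q)$. Put $y=Pm$.

We have $|m-u(y)|\le C$ and $|m^+-u(x)|\le Cr$. This gives the first inequality of (S), with $C_0$ independent of $r$. By (2),
$$\ell_I(z(y))>\ell_I(m)-\beta_I=\ell_I(m^+)-\beta_I>\ell_I(z(x))-\delta.$$
This is the second inequality for $\sigma=-1$. Using $m^-$ gives it for $\sigma=1$.

Proposition 8 now provides a linear map $A$. Let $T\subset H$ be its graph. A point $s\in S$ can be written $s=z(Ps)+y+c$ with $y\in E$ and $c\in[0,1]^n$. Since $Ps-y=Pc$ is bounded, $z(Ps)=z(0)+Ay+O(\delta)$. Therefore
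$$S\subset z(0)+T+[-C\delta,1+C\delta]^n .$$
The invariance of $\pi_I(S\cap\mathbb Z^n)$ implies $\pi_I\Lambda_I\subset\pi_IT$, so $T\in V$. Since $\|A\|\le\delta/r$, part 1 follows.

For part 2, suppose that $(\zeta,w)$ is a flex, and put
$$T_s=\{x+s\zeta(x)w:x\in E\}\subset H.\tag{8}$$
For $q\in\Lambda_I$, either $\zeta(q)=0$, and then $q\in T_s$, or $\ell_I(w)=0$, and then $\pi_IT_s=\pi_IE$ for small $s$. So $T_s\in V\setminus\{E\}$ for small $s\ne0$.

An isolated point of $V$ therefore has no flex. Part 1 applies, and for large $r$ the slope must be $E$. ∎

## 5. Proof of Theorem 2

One implication is Theorem 1. For the other, we extend the staircase construction used in [3] for $n=4$.

Let $(\zeta,w)$ be a flex. We may assume that $\|\zeta\|=1$ and $w\in F\cap H$. Let $c$ be the largest diameter of a tile, and fix $r>c$. We construct a non-planar tiling in $X_r$. Write $S_\gamma$ as the graph of $g_\gamma:E\to F$.

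**Where two nearby tilings differ.** Let $\gamma$ and $\gamma'=\gamma+sw$ be regular, with $0<s\le1$. Let $D$ be the set of points $Pm$, where $m$ is a vertex of exactly one of $S_\gamma$ and $S_{\gamma'}$. Then $g_\gamma=g_{\gamma'}$ outside the closed $c$-neighbourhood of $D$.

By (2), for each such $m$ there are a type $I$ with $\ell_I(w)\ne0$ and an endpoint $\theta\in\{\alpha_I,\beta_I\}$ such that
$$|\ell_I(m-\gamma)-\theta|\le s|\ell_I(w)|.$$
Label $Pm$ by one such pair $(I,\theta)$. There are at most $M=2\binom n{d+1}$ labels. For the types that occur, $\Lambda_I\subset\ker\zeta$. By hypothesis, $\Lambda_I$ is then either zero or a lattice in $\ker\zeta$.

There is a constant $C_2$ with the following property. For every $\rho$, if $s$ is small enough, independently of $\gamma$, then points $x,x'\in D$ with the same label satisfy:

- if $\Lambda_I=0$ and $|x-x'|\le\rho$, then $|x-x'|\le C_2$;
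- if $\Lambda_I\ne0$ and $|\zeta(x-x')|\le\rho$, then $|\zeta(x-x')|\le C_2$.

Indeed, let $m,m'$ be the corresponding vertices. The vector $m-m'$ is at bounded distance from $E$. So in both cases $\pi_I(m-m')$ lies in one of finitely many classes modulo $\pi_I\Lambda_I$. Since $|\ell_I(m-m')|\le2s|\ell_I(w)|$, we get $\ell_I(m-m')=0$ for small $s$. Then $\pi_I(m-m')=\pi_Iq$ for some $q\in\Lambda_I$, and (1) gives $|x-x'-q|\le C_2$.

**Chains have bounded width.** Put $b=2r+2c+C_2$. A *chain* is a finite sequence in $D$ with steps of length at most $b$. We claim that, if $\rho$ is large in terms of $b$ and $M$, no chain joins two points whose $\zeta$-values differ by $\rho$ or more.

Suppose that a chain crosses a slab $\zeta^{-1}(U)$, where $U$ is an interval of length $\rho$. The points of $D$ in this slab whose label has $\Lambda_I\ne0$ have their $\zeta$-values in at most $M$ intervals of length $C_2$. So a subslab of width at least $(\rho-MC_2)/(M+1)$ contains none of them.

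For large $\rho$, the chain has points $x_0,\dots,x_M$ in this subslab with $|x_j-x_0|\in[3jb,3jb+b]$. Two of them share a label. Their distance lies between $2b>C_2$ and $2(3M+1)b\le\rho$, which is impossible. This proves the claim. Fix such a $\rho$.

**One step.** Given $h\in\mathbb R$, let $D^+$ consist of the points joined by a chain to a point of $D\cap\{\zeta\ge h\}$. Let $D^-=D\setminus D^+$. Then $\zeta>h-\rho$ on $D^+$, and $\zeta<h$ on $D^-$. No ball of radius $r$ meets the $c$-neighbourhoods of both sets.

Define $\chi=g_{\gamma'}-g_\gamma$ on the closed $c$-neighbourhood of $D^+$, and $\chi=0$ elsewhere. On each ball of radius $r$, the function $g_\gamma+\chi$ coincides with $g_\gamma$ or with $g_{\gamma'}$. It equals $g_\gamma$ where $\zeta<h-\rho-c$, and $g_{\gamma'}$ where $\zeta>h+c$.

**The staircase.** Choose a small $s$ such that all the points $\gamma_k=\gamma_0+ksw$, $k\ge0$, are regular. This excludes only countably many values of $s$. Let $\chi_k$ be the step from $\gamma_k$ to $\gamma_{k+1}$ at level $h=k(\rho+b)$, and put
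$$g=g_{\gamma_0}+\sum_{k\ge0}\chi_k.$$
A ball of radius $r$ meets at most one of the transition slabs. So on each such ball, $g$ equals some $g_{\gamma_k}$. Since $\gamma_k\in\gamma_0+H$, the graph of $g$ is a tiling in $X_r$.

The function $g$ is bounded on a half-space but is unbounded. It is therefore not at bounded distance from an affine map, and the tiling is not planar. ∎

## 6. Proof of Theorem 3

Let $E$ be defined over the real quadratic field $\mathbb K$, with conjugation denoted by a bar. Take the $G_J$ in $\mathbb K$. Then $H=E+\bar E$, and $E_0=E\cap\bar E$ is rational. Put $U=E/E_0$ and $\bar U=\bar E/E_0$, so that $H/E_0=U\oplus\bar U$.

For irrational $I$, the forms $\ell_I$ and $\bar\ell_I$ are independent, so $\bar\ell_I$ is nonzero on $U$. Their common kernel in $\mathbb R^I$ is rational, hence spanned by $\pi_I\Lambda_I$.

**Linear equations for $V$.** Let $T\in V$ be close to $E$. The integer vectors of $E_0$ lie in every $\Lambda_I$, so $E_0\subset T$. Thus $T/E_0$ is the graph of a linear map $A:U\to\bar U$. For irrational $I$, the subperiod equations say that $\ell_I^T$ is proportional to $\ell_I-c_I\bar\ell_I$ for some real $c_I$. Hence
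$$\ell_I\circ A=c_I\,\bar\ell_I\quad\text{on } U,\qquad\text{for all irrational } I.\tag{9}$$
Conversely, let $(A,(c_I))$ solve (9). For small $s$, the graph of $sA$ defines a plane $T_s\in V$, on which $\ell_I-sc_I\bar\ell_I$ vanishes.

So $E$ fails to be isolated exactly when the homogeneous linear system (9) has a solution with $A\ne0$. The isolated case is Theorem 1. Assume from now on that such a solution exists. We may take it to be defined over $\mathbb K$.

**Normalizing the solution.** Equation (9) and its conjugate give
$$\bar\ell_I\circ\bar AA=c_I\bar c_I\,\bar\ell_I\quad\text{on }U.$$
We claim that $\nu=c_I\bar c_I$ does not depend on the irrational type $I$.

Suppose first that $|I\cup I'|=d+2$. By Lemma 6, $I\cup I'$ contains a third irrational type $I''$. The form $\bar\ell_{I''}$ is a combination of $\bar\ell_I$ and $\bar\ell_{I'}$ with two nonzero coefficients. All three are nonzero eigenvectors of the transpose of $\bar AA$, so their eigenvalues agree.

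If instead $|I\setminus I'|\ge2$, pick $k\in I'\setminus I$. By Lemma 6, one of the types $(I\cup\{k\})\setminus\{i\}$ with $i\in I\setminus I'$ is irrational. It is closer to $I'$, and the claim follows by induction.

By Lemma 6, the $\ell_I$ of irrational type span $\bar U^*$. So $A\ne0$ implies $\nu\ne0$, and $\bar AA=\nu\cdot\mathrm{id}$. In particular, $A$ is invertible.

Dividing $A$ by one of the $c_I$, we may assume that $\nu=1$. By Hilbert's Theorem 90, $c_I=\bar b_I/b_I$ for some $b_I\in\mathbb K$. After multiplying $b_I$ by a nonzero integer, we may assume that $b_I>0$ and that $b_I\ell_I$ has algebraic integer coefficients. Replace $\ell_I$ by $b_I\ell_I$. Now every $c_I$ equals $1$.

**Periodic approximants.** The use of nearby slopes to defeat local rules goes back to Burkov [5]. Let $\mu>1$ be a large unit of $\mathbb K$ of norm one, and put $s=\mu^{-2}$. For irrational $I$, the plane $T_s$ is annihilated by
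$$\ell_I^s=\ell_I-s\bar\ell_I=\mu^{-1}\big(\mu\ell_I-\overline{\mu\ell_I}\big).$$
The coefficients of this form lie in $\mu^{-1}\sqrt\Delta\,\mathbb Z$, where $\Delta$ is the discriminant of $\mathbb K$. For rational $I$, put $\ell_I^s=\ell_I$. These forms cut out $T_s$, so $T_s$ is rational.

There is $\kappa>0$, independent of $\mu$, such that some $\gamma\in\gamma_0+H$ satisfies
$$|\ell_I^s(m-\gamma)|\ge\kappa/\mu\qquad(m\in\mathbb Z^n,\ I\text{ irrational}).$$
To see this, take a line in $\gamma_0+H$ on which none of these forms is constant. On it, each $I$ excludes a periodic set of density at most $2\kappa/\sqrt\Delta$.

This $\gamma$ is regular for $T_s$, the rational types being covered by the regularity of $\gamma_0$. Let $S'$ be the canonical tiling of $\gamma+T_s$. It has $d$ independent periods.

Fix $R$. For $y\in\gamma+T_s$ and $m\in\mathbb Z^n$ with $|m-y|\le R$, we have
$$|\ell_I(m-y)-\ell_I^s(m-y)|\le CR/\mu^2.$$
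For large $\mu$, independently of $y$, this is less than $\kappa/\mu$. So $\ell_I(m-y)$ and $\ell_I^s(m-y)$ are nonzero and have the same sign. This also holds for rational $I$, where they are equal.

Move $y$ slightly within $\gamma_0+H$ to a point $y'$ that is regular for $E$. By the sign form of (2), $S'$ and $S_{y'}$ have the same vertices within distance $R-\sqrt n$ of $y$. Taking $R$ large in terms of $r$ gives $S'\in X_r$. Its slope is not $E$, so $E$ has no weak local rules.

**Cross-ratios.** Let $d=2$ and $E_0=0$. The irrational types are those for which $\Lambda_I$ has rank one, and then $\Lambda_I$ spans the line $L_I=E\cap\ker\bar\ell_I$. System (9) says that $AL_I\subset\bar L_I$ for all these $I$.

Nonzero solutions over $\mathbb K$ are invertible. So a nonzero solution exists exactly when the configuration $(L_I)$ is projectively equivalent to $(\bar L_I)$. This holds exactly when every cross-ratio of four distinct $L_I$ equals its conjugate, that is, is rational. ∎

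## 7. Proof of Theorem 4

Here $d=2$. Let $\mathcal A$ consist of all pairs $a=(I,p)$ with $p$ in a fixed basis of $\pi_I\Lambda_I$. For $T\in V^+$, let $q_a(T)$ be the vector of $T$ that projects to $p$. By Cauchy–Binet, $F$ is a complement of $T$.

Each $T\in V^+$ is nondegenerate, so it is isolated among all solutions of the subperiod equations. This has two consequences.

- Condition (N) holds for $T$ and the vectors $q_a(T)$, with $F_0=F$. Otherwise construction (8) gives a curve of solutions through $T$.
- For each $a$, the vectors $q_a(T)$, $T\in V^+$, are distinct. Otherwise two solutions share a line. The pencil they span then consists of solutions, because the equations are linear in Grassmann coordinates.

**Lemma 9.** Let $u:E\to\mathbb R^n$ be Lipschitz, with $Pu=\mathrm{id}$ and with $Du$ almost everywhere in a finite set $\mathcal K$. Let $(P_s)_{0\le s\le1}$ be a continuous path of linear maps $\mathbb R^n\to E$ with $P_0=P$. If $P_sM$ is invertible for all $s$ and all $M\in\mathcal K$, then $P_1u$ is a bi-Lipschitz homeomorphism of $E$.

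*Proof.* Let $L=\max_{s,M}\|(P_sM)^{-1}\|$. Whenever $P_su$ is a bi-Lipschitz homeomorphism, its inverse has derivative bounded by $L$ almost everywhere, and so is $L$-Lipschitz. By the contraction principle, $P_{s'}u$ is then a bi-Lipschitz homeomorphism for all $s'$ within a fixed distance of $s$. Finitely many such steps lead from $0$ to $1$. ∎

Let $Y$ be the set of tilings in the theorem. A *blow-down* is a locally uniform limit $\Sigma$ of graphs $(S_k-s_k)/R_k$, with $s_k\in S_k\in Y$ and $R_k\to\infty$. Write $\Sigma=u(E)$, where $u$ is Lipschitz and $Pu=\mathrm{id}$. We first show that every blow-down is a plane of $V^+$.

*Step 1: tangent planes and projections.* Fix $(I,p)\in\mathcal A$. Let $v$ span $F\cap\mathbb R^I$. Its three coordinates are nonzero. Let $O$ be the open orthant of $\mathbb R^I$ containing $v$. Then $P(O)$ is an open cone containing $0$, so $P(O)=E$.

For any tiling $S$ and any positive diagonal matrix $D$, Lemma 9 shows that $PD$ is injective on $S$. Hence $\pi_I(s-s')\notin O$ for $s,s'\in S$, since otherwise a suitable $D$ would give $PD(s-s')=0$. Using periodicity and passing to the limit,
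$$\pi_I(s-s')+tp\notin O\qquad(s,s'\in\Sigma,\ t\in\mathbb R).$$
Thus $P$ is injective on $Z=\pi_I\Sigma+\mathbb Rp$. In particular, $Z$ has measure zero in $\mathbb R^I$.

By the area formula, the Jacobian of $(x,t)\mapsto\pi_Iu(x)+tp$ vanishes almost everywhere. This is the subperiod equation for the tangent plane of $\Sigma$. Minors of uniformly Lipschitz maps are weak-* continuous under uniform convergence (see [13]), so the sign conditions also pass from the tiles to $\Sigma$. Almost every tangent plane of $\Sigma$ therefore lies in $V^+$.

These planes are nondegenerate. By Cauchy–Binet, Lemma 9 applies to the straight path from $P$ to $P\pi_I$. So $P\pi_I:\Sigma\to E$ is a bi-Lipschitz homeomorphism. Since $P$ is injective on $Z$, we get $\pi_I\Sigma=Z$. Thus $\pi_I\Sigma$ is invariant under $\mathbb Rp$, and $P$ maps it homeomorphically onto $E$.

*Step 2: a flat piece.* For a nonempty open set $\Omega\subset\Sigma$, let $\mathcal G$ be the set of planes that are tangent on a subset of $\Omega$ of positive measure. Choose $\Omega$ with $\mathcal G$ minimal. Every nonempty open subset of $\Omega$ then has the same $\mathcal G$.

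Fix $a=(I,p)$. By Step 1, $\Sigma$ has a bi-Lipschitz parametrization $\phi(t,\xi)$ with
$$\pi_I\phi(t,\xi)=tp+\pi_I\phi(0,\xi).$$
Let $T(t,\xi)$ be the tangent plane. Almost everywhere, $\partial_t\phi=q_a(T(t,\xi))$, and $\pi_IT(t,\xi)$ depends only on $\xi$.

Choose a linear form $\lambda$ and a number $\theta$ such that exactly one $T_0\in\mathcal G$ satisfies $\lambda(q_a(T_0))>\theta$. Take a differentiability point $(t_0,\xi_0)\in\phi^{-1}(\Omega)$ with tangent plane $T_0$. For $t_1>t_0$ close to $t_0$,
$$\lambda\big(\phi(t_1,\xi)-\phi(t_0,\xi)\big)>\theta\,(t_1-t_0)$$
holds at $\xi=\xi_0$, and hence for all nearby $\xi$.

For almost every such $\xi$, it follows that $T(t,\xi)=T_0$ on a set of $t$ of positive measure. So $\pi_IT(t,\xi)=\pi_IT_0$ almost everywhere on an open rectangle. By minimality, all planes of $\mathcal G$ have the same image under $\pi_I$.

This holds for every $a$. By (N) with $\mathcal B=\mathcal A$, these images determine the plane. So $\mathcal G$ is a single plane $T$. After a translation, $\Sigma$ contains a disc of $T$ centred at $0$.

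*Step 3: propagation.* We argue as in Holmgren's uniqueness theorem. Suppose that the largest open disc $B\subset T$ centred at $0$ and contained in $\Sigma$ is bounded. Let $x\in\partial B$, and let $\mathcal B$ be the set of $a$ such that $q_a(T)$ is not tangent to $\partial B$ at $x$. By (N), the forms $\ell_a^T$, $a\in\mathcal B$, cut out $T$.

For $a\in\mathcal B$, the set $B+\mathbb Rq_a(T)$ is a neighbourhood of $x$ in $T$. Its image under $\pi_a$ lies in $\pi_a\Sigma$. Since $P$ maps both $\pi_aT$ and $\pi_a\Sigma$ homeomorphically onto $E$, these two sets coincide near $\pi_ax$. So $\ell_a^T$ vanishes on $\Sigma$ near $x$.

Hence the graphs $\Sigma$ and $T$ coincide near $x$. By compactness of $\partial B$, the disc can be enlarged, a contradiction. Thus $\Sigma=T$.

*Step 4: conclusion.* Write $g_S$ and $A_T$ for the maps $E\to F$ with graphs $S$ and $T$. By Arzelà–Ascoli and Steps 1–3, for every $\epsilon>0$ there is an arbitrarily large $R$ with the following property. For all $S\in Y$ and $x\in E$, some $T\in V^+$ satisfies
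$$|g_S(y)-g_S(x)-A_T(y-x)|\le\epsilon R\qquad(|y-x|\le R).$$
As $V^+$ is finite, for small $\epsilon$ the plane $T$ is the same for points at distance at most $R/2$. So it does not depend on $x$.

Write $S$ as the graph of $z:T\to F$. Then (L) holds with $r=R/C$ and $\delta=\epsilon R$. Condition (S) holds because $\pi_IS$ is invariant under $\lfloor t\rfloor p$ and $\ell_I^T(p)=0$. For small $\epsilon$, Proposition 8 bounds the thickness of $S$ independently of $S$. ∎

## 8. Proof of Corollary 5

**Part 1.** Here $n=N$ for odd $N$ and $n=N/2$ for even $N$. Extend the indices by $x_{k+n}=x_k$ or $x_{k+n}=-x_k$, respectively. The slope satisfies the $n$ equations
$$x_{k-1}+x_{k+1}=2\cos(2\pi/N)\,x_k,$$
and any $n-1$ of them cut it out.

The type of the $k$-th equation has a subperiod with $(x_{k-1},x_k,x_{k+1})=(-1,0,1)$. By nondegeneracy these $n$ subperiods are pairwise non-collinear, so a nonzero $\zeta$ kills at most one of them. Hence there is no flex, and Theorem 1 applies.

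**A family of planes.** Let $Z\subset\{-1,0,1,\dots\}$ be a finite set containing $-1,\dots,3$. Assume that each element greater than $3$ is the last term of two increasing three-term arithmetic progressions in $Z$. Let $E_{a,b}\subset\mathbb R^Z$ consist of the restrictions to $Z$ of the solutions of
$$x_{k-1}+x_{k+1}=a_kx_k\quad(k\in\mathbb Z),$$
where $a_k=a$ for even $k$ and $a_k=b$ for odd $k$.

For $\tau=\rho+\rho^{-1}>2$, the plane $E=E_{\tau,\tau}$ has Grassmann coordinates
$$G_{ij}=\frac{\rho^{j-i}-\rho^{i-j}}{\rho-\rho^{-1}}=U_{j-i-1}(\tau),$$
where $U_0=1$, $U_1=X$ and $U_{k+1}=XU_k-U_{k-1}$. So $E$ is nondegenerate, and its field of definition is $\mathbb Q(\tau)$.

A solution of the recurrence that vanishes at $k$ is odd about $k$. So every three-term progression in $Z$ carries the subperiod $(-1,0,1)$, for $E$ and for all nearby $E_{a,b}$.

Conversely, *every plane $T$ near $E$ with these subperiods is some $E_{a,b}$.* On $T$, the subperiods say that the form $x_{k-j}+x_{k+j}$ is a multiple of $x_k$. The progressions of step one in $\{-1,\dots,3\}$ define coefficients $a_0,a_1,a_2$. The progression $(-1,1,3)$ forces $a_0=a_2$. Each later coordinate is determined by its two progressions, because their middle coordinates are independent on $T$. So $T=E_{a_0,a_1}$.

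**Part 2.** Take
$$Z=\{-1,0,1\}\cup\{2^j,\,2^j+1:1\le j\le m\},\qquad M=2^m.$$
For $k=2^j$ with $1\le j<m$, the required progressions are $(0,k,2k)$, $(2,k+1,2k)$, $(-1,k,2k+1)$ and $(1,k+1,2k+1)$.

Write $U_{M-1}(X)=Xh(X^2)$. Choose a prime $p$ larger than the maximum of $|U_{M-1}|$ on the complex disc $|X|\le2$. The monic integer polynomial $U_{M-1}-p$ has constant term $-p$, and all its roots have modulus greater than $2$. It is irreducible, since any factorization would have a factor with constant term $\pm1$. Let $\tau>2$ be a real root.

Then $E$ has the subperiod $(0,1,p)$ for each of the types $\{0,1,M\}$ and $\{1,2,M+1\}$. By the recurrence, the corresponding equations for $E_{a,b}$ are
$$b\,h(ab)=p,\qquad a\,h(ab)=p.$$
Near $(\tau,\tau)$ they force $a=b=\tau$. So $E$ is isolated, and Theorem 1 applies. The degree of $\tau$ is $2^m-1$, and $|Z|=2m+3$.

**Part 3.** Choose a primitive element $\tau$ of the field all of whose conjugates have real part greater than $2$. This is achieved by adding a large integer. Write its minimal polynomial as $f(X)=g(X^2)+Xh(X^2)$. Since $f(-\tau)\ne0$, we have $h(\tau^2)\ne0$.

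Take $Z=\{-1,\dots,2D\}$, and let $(Lx)_k=x_{k-1}+x_{k+1}$. The two rational forms $(f(L)x)_k$, $k\in\{D-1,D\}$, involve only coordinates in $Z$. They vanish on $E$, and hence on $H$. On $E_{a,b}$ they equal $(g(ab)+a_kh(ab))\,x_k$.

So a plane of $V$ near $E$ is some $E_{a,b}$ with
$$g(ab)+a\,h(ab)=g(ab)+b\,h(ab)=0.$$
This gives $a=b$ and $f(a)=0$, so $a=\tau$. Again $E$ is isolated in $V$, and Theorem 1 applies.

**Part 4.** Apply part 3 to a totally real cubic field, so that $n=8$. A subperiod of $E$ is an integer linear relation among three numbers $U_k(\tau)$. It also holds for the conjugates of $\tau$.

Multiplying by $\rho-\rho^{-1}$ gives a Laurent polynomial in $\rho$ with at most six terms. It has six distinct positive roots, two for each conjugate. By Descartes' rule of signs it is identically zero. Hence every plane $E_{t,t}$ with $t>2$ satisfies all the subperiod equations of $E$. ∎
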